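\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem*{main}{Main Theorem}
\newtheorem*{teo*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\spn}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\title{Singular locus of the third secant variety\\ to Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Galgano and Staffolani showed that the secant variety of lines to a Grassmannian is singular exactly along the closure of the distance-$2$ orbit. We determine the singular locus of the secant variety of planes $\sigma_3(\Gr(k,\CC^N))$ for all $3\le k\le N/2$, including the two defective cases. It has up to four irreducible components, and $\sigma_3$ is not normal if $N-k\ge5$. For arbitrary $r$, we prove that a sum of $r$ points at mutual Hamming distance at least $2r-1$ is a smooth point of $\sigma_r$, and that this bound is optimal.
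\end{abstract}

\tableofcontents

\section*{Introduction}

Let $V\simeq\CC^N$ and let $X=\Gr(k,V)\subset\PP(\La^kV)$ be a Grassmannian in its Pl\"ucker embedding. Its {\em $r$-th secant variety} $\sigma_r=\sigma_r(X)$ consists of the skew-symmetric tensors of border rank at most $r$. Most of what is known on singular loci of secant varieties concerns either $r=2$ or very positive embeddings. For $r=3$, Han \cite{Han} settled the case of Veronese varieties, and Buczy\'nski and Landsberg \cite{BL} proved smoothness in codimension one for Segre products of three factors.

For Grassmannians, after the local study in \cite{MM}, Galgano and Staffolani \cite{GS} proved that
\[\Sing(\sigma_2)=\overline{\Sigma_2}\qquad\text{for }3\le k\le N/2,\ N\ge7,\]
where $\Sigma_2$ is the orbit of sums of two points at Hamming distance $2$. Galgano \cite{Gal} extended this to cominuscule varieties. As for $\sigma_3$, its dimension is known \cite{AOP}, and its points fall into four types \cite{BL}. For $k=3$ and $N=7,8$ it is one of the orbit closures studied in \cite{AOP,BMT}, and we claim no novelty in these two cases. The goal of this paper is to find $\Sing(\sigma_3)$ for all $k$ and $N$.

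The answer involves the following irreducible subvarieties of $\sigma_3$.
\begin{itemize}
\item $J$ is the join of $X$ and $\overline{\Sigma_2}$.
\item $S_{\alpha,\beta}$ is the union of the varieties $\sigma_3(X')$, where $X'=\{H\mid K\subset H\subset G\}$ runs over the sub-Grassmannians with $\dim K\ge k-\alpha$ and $\dim G\le k+\beta$.
\item For $N-k\ge5$, take $k+5$ independent vectors $e_1,\dots,e_{k-3},v_i,u_j,y_{ij}$, where $i,j\in\{1,2\}$. Then $D$ is the closure of the $\GL(V)$-orbit of
\[t_D=e_1\wedge\dots\wedge e_{k-4}\wedge\Big(e_{k-3}\wedge\sum_{i,j}v_i\wedge u_j\wedge y_{ij}+v_1\wedge v_2\wedge u_1\wedge u_2\Big).\]
For $k=3$ this is to be read as $t_D=\sum v_i\wedge u_j\wedge y_{ij}$.
\item For $k\ge5$, $D^\vee$ is the variety $D$ of the dual Grassmannian $\Gr(N-k,V^*)\simeq X$.
\end{itemize}

\begin{main}
Let $3\le k\le N/2$ and $N\ge7$. The irreducible components of $\Sing(\sigma_3(\Gr(k,\CC^N)))$ are as follows.
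\[\begin{array}{l|l}
k=3,\ N=7&J\\
k=4,\ N=8&J,\ S_{3,4},\ S_{4,3}\\ \hline
k=3,\ N\ge8&J,\ D\\
k=4,\ N\ge9&J,\ S_{4,4},\ D\\
k\ge5&J,\ S_{4,4},\ D,\ D^\vee
\end{array}\]
The variety $\sigma_3$ is not normal along the components $D$ and $D^\vee$.
\end{main}

This is proved in Theorems \ref{thm:main} and \ref{thm:defective}. The omitted cases are classical: for $k=2$ one gets Pfaffian varieties, and for $(k,N)=(3,6)$ already $\sigma_2$ is the whole space. We do not determine $\Sing(\sigma_r)$ for $r\ge4$. However, the smoothness statement of \cite{GS} extends to every $r$ with the best possible bound (see Theorem \ref{thm:higher}, which also covers curvilinear schemes).

\begin{teo*}
Let $r\ge2$. A sum of $r$ nonzero decomposable tensors at mutual Hamming distance at least $2r-1$ is a smooth point of $\sigma_r$. This is false with $2r-2$ in place of $2r-1$.
\end{teo*}

From \cite{GS} we take the idea of testing smoothness on degenerate representatives. Since $\sigma_3$ has infinitely many orbits in general, we replace the list of orbits by a smooth model of $\sigma_3\setminus\sigma_2$. We blow up the Hilbert scheme of three points along the collinear triples, as Sheshadri \cite{She} does for Segre varieties (see \cite{JJ} for another smooth model in that setting), and then contract a divisor. The model has two branches. The {\em curvilinear branch} accounts for the points of types (i)--(iii) in \cite{BL}, and the {\em branch of lines} for those of type (iv). We also use flattenings in the manner of \cite{LO,Han}.

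Section \ref{sec:prel} collects facts on finite subschemes of $X$, and Section \ref{sec:model} constructs the model. Sections \ref{sec:curv} and \ref{sec:lines} study its fibres and its differential on the two branches. The Main Theorem is proved in Section \ref{sec:sing}, and higher secant varieties are treated in Section \ref{sec:higher}.

\section{Preliminaries}\label{sec:prel}

We work over $\CC$ and assume $k,N-k\ge3$, so that every statement has a dual one, obtained from $\La^kV\simeq\La^{N-k}V^*$. Set $W=\La^kV$ and $n=k(N-k)$. Secant varieties, joins and spans are regarded as affine cones in $W$. A point $p\in X$ has subspace $H_p\subset V$ and affine tangent space $T_p=\La^{k-1}H_p\wedge V$. We often omit the sign $\wedge$.

\paragraph{Secant varieties.} If $t=p_1+\dots+p_r$ is a sum of nonzero decomposable tensors, then $T_{p_i}\subset T_t\sigma_r$ for all $i$. We say that $t$ {\em degenerates} to $t'$ if $t'\in\overline{\GL(V)t}$. In that case, if $\sigma_r$ is smooth at $t'$, it is smooth at $t$. We use the following known facts \cite{AOP}:
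\[\sigma_2(\Gr(3,\CC^6))=\La^3\CC^6,\qquad\dim\sigma_3(\Gr(3,\CC^7))=34,\qquad\dim\sigma_3(\Gr(4,\CC^8))=50.\]

\paragraph{Sub-Grassmannians.} The {\em type} of $X'=\{p\mid K\subset H_p\subset G\}$ is $(\alpha,\beta)=(k-\dim K,\dim G-k)$. Those of type $(1,1)$ are the lines $\ell\subset X$. Those of type $(2,2)$ are quadrics $Q$, and $\overline{\Sigma_2}=\bigcup_Q\spn Q$. We put
\[T_\ell=\sum_{p\in\ell}T_p,\qquad T=\bigcup_\ell T_\ell.\]
The set $T$ is closed and irreducible. A splitting $V=K\oplus V'\oplus V''$ with $G=K\oplus V'$ gives a projection
\[\rho:W\to\spn{X'}=\det K\otimes\La^\alpha V',\]
which sends decomposable tensors to decomposable tensors. If $\alpha,\beta\ge2$, it sends general lines and quadrics to lines and quadrics. Hence it maps $\sigma_r$, $J$ and $T$ onto the corresponding loci of $X'$.

\paragraph{Finite schemes.} A finite subscheme $Z=\operatorname{Spec}R$ of $X$ gives a free direct summand $\mathcal U\subset V\otimes R$ of rank $k$. Let $M=\Hom_R(\mathcal U,R)$ and $\mathcal Q=(V\otimes R)/\mathcal U$. The points of $\spn Z$ are the $k$-forms on $V^*$ of the shape
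\[\La^kV^*\longrightarrow\La^k_RM\stackrel{\varphi}{\longrightarrow}\CC,\]
with $\varphi$ linear over $\CC$. We write $t\in\spn Z^\circ$ if $\varphi$ can be chosen to vanish on no nonzero submodule. The other points of $\spn Z$ lie in spans of proper subschemes.

The smallest sub-Grassmannian containing $Z$ is given by $K_Z=\ker(V\to\mathcal Q)$ and $G_Z^\perp=\ker(V^*\to M)$. Its type $(\alpha(Z),\beta(Z))$ is the {\em type} of $Z$. In length two one has $\alpha=\beta$: this is the Hamming distance $k-\dim(H_p\cap H_q)$ of two points, or the rank of a tangent vector. We call it the {\em distance} in both cases.

The scheme $Z$ is {\em curvilinear} if $R\simeq\CC[x]/(f)$. It then has finitely many subschemes of length two, and $\delta(Z)$ denotes the least of their distances. Finally, set $I_b(Z)=\ker(\La^bV^*\to\La^bM)$.

\begin{lemma}\label{lem:J}
If $p$ lies on a quadric $Q$, then $\spn Q+T_p\subset J$. If $Z$ has length three and $t\in\spn Z\setminus J$, then $Z$ is curvilinear, $\delta(Z)\ge3$ and $t\in\spn Z^\circ$.
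\end{lemma}
\begin{proof}
For $w\in\spn Q$ and an arc $p(s)$ in the cone over $X$ with $p(0)=p$, the vector $w+p'(0)$ is the limit of $(w-p/s)+p(s)/s\in J$.

The variety $\sigma_2\subset J$ contains the spans of schemes of length two. It also contains those of non-curvilinear schemes of length three, which lie in tangent spaces. Suppose that a subscheme $Z'\subset Z$ of length two lies on a quadric $Q$. Then $\mathfrak m_p\mathcal I_{Z'}\subset\mathcal I_Z$ for some point $p$. If $p\notin Q$, then $\spn Z\subset\spn Q+\spn p$. If $p\in Q$, then $\mathcal I_Q\cap\mathfrak m_p^2=\mathfrak m_p\mathcal I_Q\subset\mathcal I_Z$, so $\spn Z\subset\spn Q+T_p$. In both cases $\spn Z\subset J$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $Z$ be curvilinear of length $r$ with $\delta(Z)\ge d$, and let $k-d+r-1\le b\le k$. Then $\La^bV^*\to\La^bM$ is onto. For $t\in\spn Z^\circ$, the flattening $\La^{k-b}V^*\to\La^bV$ of $t$ has kernel $I_{k-b}(Z)$.
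\end{lemma}
\begin{proof}
Identify the roots $p_1,\dots,p_r$ of $f$ with points of $Z$, and set $f_j=(x-p_1)\cdots(x-p_j)$. Fix $j\le r-1$ and $q=p_{j+1}$, so that $f_j\La^bM/f_{j+1}\La^bM\simeq\La^bH_q^*$.

For $i\le j$, a covector in $H_{p_i}^\perp$ maps to an element $(x-p_i)m$ of $M$. The values $m(q)$ fill a subspace $F_i\subset H_q^*$, whose dimension is the distance of the subscheme $(x-p_i)(x-q)=0$. Thus every $b$-dimensional subspace of $H_q^*$ meets each $F_i$ in dimension at least $b+d-k\ge j$. It follows that $F_1\wedge\dots\wedge F_j\wedge\La^{b-j}H_q^*=\La^bH_q^*$. So the image of $\La^bV^*$ covers every step of the filtration.

The second claim follows because $\varphi$ pairs $\La^{k-b}M$ and $\La^bM$ perfectly.
\end{proof}

\begin{lemma}\label{lem:project}
Let $Z$ be curvilinear with $\delta(Z)\ge d\ge1$ and $\beta(Z)>d$. The projection from a general $v\in G_Z$ maps $Z$ isomorphically to a scheme $\bar Z\subset X$ with $\delta(\bar Z)\ge d$ and $\beta(\bar Z)=\beta(Z)-1$. Every point of $\spn Z^\circ$ degenerates to a point of $\spn{\bar Z}^\circ$. If $Z$ has length three, $d=3$ and $\alpha(Z)\le5$, then $\alpha(\bar Z)=\alpha(Z)$.
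\end{lemma}
\begin{proof}
The vector $v$ avoids the spaces $H_p$ for $p\in Z$, and the spaces $G_{Z'}$ for the subschemes $Z'$ of length two and distance $d$. The other distances drop by at most one. The degeneration is obtained by scaling $v$ to zero while fixing a complement and $\varphi$.

For the last claim replace $V$ by $G_Z/K_Z$. Then $V$ has dimension $\alpha+\beta$, embeds in $\mathcal Q\simeq R^\beta$ and generates it. We must show that $V\cap Rv=\CC v$. Otherwise the two maps $V\to\mathcal Q/V$ given by $x$ and $x^2$ are linearly dependent at every vector. Two such maps either have images in a common line or are linearly dependent. The first option is impossible, as their images span $\mathcal Q/V$, of dimension $2\beta-\alpha\ge3$.

So $R'=\{\gamma\in R\mid\gamma V\subset V\}$ is a subalgebra of dimension two. The annihilator $\mathfrak s\subset R'$ of $R/R'$ is a one-dimensional ideal of $R$, and $\mathfrak s\mathcal Q=\mathfrak sV\subset V$. For $Z'=\operatorname{Spec}R/\mathfrak s$ this gives $\dim K_{Z'}\ge\beta$. Hence $Z'$ has distance at most $\alpha-\beta\le1$, a contradiction.
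\end{proof}

For $R=\CC[x]/(f)$ of length three, let $\mu:R\to\CC$ be the coefficient of $x^2$, and let $L=\ker\mu=\spn{1,x}$. The bilinear form $\mu(\gamma\gamma')$ on $R$ is nondegenerate.

\begin{lemma}\label{lem:normal}
Let $Z\subset\Gr(3,V')$ be curvilinear of length three, with $\delta(Z)=3$ and $G_Z=V'$. In a suitable basis of $M\simeq R^3$ one has $V'^*=L^{\oplus(6-\beta)}\oplus R^{\oplus(\beta-3)}$. If $\beta\ge4$, a given $t\in\spn Z^\circ$ may moreover be assumed to be $\mu\circ\det$.
\end{lemma}
\begin{proof}
The subspace $V'^*\subset M$ is cut out by $6-\beta$ independent forms $\mu\circ\lambda_i$, with $\lambda_i\in\Hom_R(M,R)$. Let $\mathfrak m\subset R$ be a maximal ideal and $\mathfrak s$ its annihilator. Since $\delta(Z)=3$, the map $V'^*\to M/\mathfrak sM$ is onto. So no nontrivial $\CC$-combination of the $\lambda_i$ is killed by $\mathfrak s$; that is, the $\lambda_i$ are independent modulo $\mathfrak m$. They therefore extend to a basis of $\Hom_R(M,R)$.

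Finally, $\varphi=\mu(\gamma\det)$ for a unit $\gamma$, which can be absorbed in the last coordinate.
\end{proof}

\section{A smooth model of $\sigma_3(\Gr(k,\CC^N))$}\label{sec:model}

\subsection{The spaces $T_\ell$}

Let $\ell$ be the line given by $A\subset B$, of dimensions $k-1$ and $k+1$. Split $B=A\oplus E$ and $V=B\oplus C$. Identifying $\La^{k-1-i}A$ with $\La^iA^*$, we have
\[W=\bigoplus W_{ij}\subset\La(A^*\oplus C\oplus E),\qquad W_{ij}=\La^iA^*\otimes\La^jC\otimes\La^{1+i-j}E,\]
and $T_\ell=W_{00}\oplus W_{01}\oplus W_{10}\oplus W_{11}$. Equivalently, $t\in T_\ell$ if and only if
\begin{equation}\label{eq:Tl}
\La^2A\wedge t=0\qquad\text{and}\qquad\La^2B^\perp\lrcorner\,t=0.
\end{equation}
The tangent space to the variety of lines is $\mathfrak n=\Hom(A,E)\oplus\Hom(E,C)\oplus\Hom(A,C)$. We write its elements as $(\xi,\eta,\theta)$. Here $\xi\in A^*\otimes E$ and $\theta\in A^*\otimes C$ act on $W$ by multiplication, and $\eta$ acts as a derivation. One has $\dim\mathfrak n+\dim T_\ell=3n-1$.

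Given a basis $u_1,u_2$ of $E$, a point of $T_\ell$ is written
\[t=e+z+\zeta u_1u_2+P_1u_1+P_2u_2,\qquad e\in E,\ z\in C,\ \zeta\in A^*,\ P_i\in A^*\otimes C.\]
Let $A_P\subset A^*$ and $C_P\subset C$ be the smallest subspaces with $P_1,P_2\in A_P\otimes C_P$, and put
\[a=\dim A_P,\qquad c=\dim C_P,\qquad a^+=\dim(A_P+\CC\zeta),\qquad c^+=\dim(C_P+\CC z).\]
The unipotent radical of the stabilizer of $\ell$ fixes the pencil $P=(P_1,P_2)$. It adds arbitrary elements of $C_P$ to $z$ and of $A_P$ to $\zeta$. If $P_1,P_2$ are independent, it also adds arbitrary elements of $E$ to $e$. In particular the four integers depend only on $(\ell,t)$.

\begin{Def}
The pencil $P$ is {\em admissible} if every nontrivial combination of $P_1,P_2$ has rank at least two. This implies $a,c\ge2$ and $a+c\ge5$.
\end{Def}

Put $u_3=-u_1-u_2$, choose $\xi,\eta$ with $(\xi+\eta)u_3=z+\zeta u_1u_2$, and consider the arc
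\begin{equation}\label{eq:arc}
t(s)=\frac1s\Big(\exp(sP_1)u_1+\exp(sP_2)u_2+\exp(s\xi+s\eta)(u_3+se)\Big)\in\sigma_3.
\end{equation}
Then $t(0)=t$, so $T_\ell\subset\sigma_3$. Moreover $2t'(0)\equiv P_1^2u_1+P_2^2u_2$ modulo $T_\ell$, because $W_{20}=W_{02}=0$.

\begin{lemma}\label{lem:bad}
Let $t\in T_\ell$.
\begin{enumerate}
\item[(i)] If $P$ is not admissible, then $t\in J$.
\item[(ii)] One has $t\in S_{a^++1,\,c^++1}$.
\item[(iii)] If $N-k\ge5$, $a\le2$ and $c^+\le4$, then $t\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $P_2$ has rank at most one. Then $P_2u_2$ is zero or a point at distance two from $u_1$, and $t-P_2u_2\in T_{u_1}$. Apply Lemma \ref{lem:J}.

(ii) The arc \eqref{eq:arc} can be taken in the sub-Grassmannian with $K=(A_P+\CC\zeta)^\perp\subset A$ and $G=B+C_P+\CC z$.

(iii) The point $t$ lies in $E\oplus C_0\oplus W_{10}\oplus(A_0\otimes C_0\otimes E)$, with $\dim A_0=2$ and $\dim C_0=4$. For a general element of this space we can remove $e$ and $z$, and also $\zeta$ if $k=3$. What remains is conjugate to $t_D$.
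\end{proof}

\subsection{Construction of the model}

We use the contraction theorem of Fujiki and Nakano \cite{FN}. Let a divisor in a complex manifold be a projective bundle over a manifold $Y_1$, with normal bundle $\mathcal O(-1)$ on each fibre. Then it is the exceptional divisor of the blow-up of a complex manifold along $Y_1$.

\begin{prop}\label{prop:model}
There are a connected complex manifold $Y=Y_0\sqcup Y_1$ of dimension $3n+3$ and a proper surjective holomorphic map $\pi:Y\to\sigma_3\setminus\sigma_2$, given by the second coordinate, such that
\[Y_0=\{(Z,t)\mid Z\in\Hilb^3X,\ t\in\spn Z\setminus\sigma_2\}\]
is open and $Y_1=\{(\ell,t)\mid t\in T_\ell\setminus\sigma_2\}$ is a submanifold. At $(\ell,t)$, the image of $d\pi$ contains
\[T_\ell+\mathfrak n\cdot t+\Pi\otimes E,\qquad\text{where }\Pi=\spn{P_1^2,P_1P_2,P_2^2}.\]
\end{prop}
\begin{proof}
The scheme $\Hilb^3X$ is smooth and irreducible of dimension $3n$ (see \cite{Che}). Since $X$ is cut out by quadrics, the evaluation $W^*\to H^0(\mathcal O_Z(1))$ is onto unless $Z$ lies on a line $\ell\subset X$. Such schemes form a $\PP^3$-bundle $\mathcal L$ over the variety of lines.

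The normal bundle of $\ell$ in $X$ is $N_\ell=\mathcal O(1)^{N-2}\oplus\mathcal O^{(k-1)(N-k-1)}$. Hence the normal space of $\mathcal L$ at $Z$ is $H^0(N_\ell|_Z)/H^0(N_\ell)=H^1(N_\ell(-Z))$. At such a point the evaluation has kernel $\spn\ell^\perp$ and cokernel $H^1(\mathcal O_\ell(1)(-Z))\simeq\CC$. Its derivative along $\nu\in\Hom(\mathcal I_Z,\mathcal O_Z)$ sends $h\in\spn\ell^\perp$ to the class of $\pm\nu(h)$. This is the Serre pairing of $[\nu]\in H^1(N_\ell(-Z))$ with $dh\in H^0(N_\ell^*(1))$. The map $h\mapsto dh$ has kernel $T_\ell^\perp$, and it is onto by a dimension count. The cokernels form the bundle $\mathcal O(-1)$ on $\PP^3$, because the universal divisor in $\ell\times\PP^3$ has bidegree $(3,1)$. So the derivative gives an isomorphism
\begin{equation}\label{eq:normal}
N_{\mathcal L}|_{\PP^3}\simeq(T_\ell/\spn\ell)\otimes\mathcal O(-1).
\end{equation}

It follows that the spans $\spn Z$ extend to a rank three subbundle of $W$ on the blow-up of $\Hilb^3X$ along $\mathcal L$. Its fibre over the normal direction $[w]\in\PP(T_\ell/\spn\ell)$ is $\spn\ell+\CC w$. Let $\widetilde Y$ be its total space minus the preimage of $\sigma_2$. It is a smooth variety, projective and surjective over $\sigma_3\setminus\sigma_2$. A point $t\in T_\ell\setminus\sigma_2$ determines $[w]$, so the exceptional divisor of $\widetilde Y$ is a $\PP^3$-bundle over $Y_1$. By \eqref{eq:normal} its normal bundle is $\mathcal O(-1)$ on the fibres. Contracting it gives $Y$, and the map to $W$ descends.

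The restriction of $\pi$ to $Y_1$ accounts for $T_\ell+\mathfrak n\cdot t$. The three summands in \eqref{eq:arc} tend to distinct points of $\ell$, so that arc lifts to an arc in $Y$ through $(\ell,t)$. Thus $P_1^2u_1+P_2^2u_2$ lies in the image of $d\pi$. Changing the signs of $u_1$ and $P_1$, we see that $P_1^2u_1$ does too. As the basis of $E$ varies, these vectors span $\Pi\otimes E$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $t\in\sigma_3\setminus\sigma_2$. If $\pi^{-1}(t)$ is connected and $d\pi$ has rank at least $\dim\sigma_3$ at each of its points, then $\sigma_3$ is smooth at $t$.
\end{lemma}
\begin{proof}
The rank never exceeds $\dim\sigma_3$, so it is constant near the fibre. By the constant rank theorem, a neighbourhood of each $y\in\pi^{-1}(t)$ maps onto a germ of submanifold at $t$. This germ is locally constant in $y$, hence constant. Since $\pi$ is proper and surjective, it is the germ of $\sigma_3$.
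\end{proof}

\section{Identifiability in the curvilinear branch}\label{sec:curv}

\begin{prop}\label{prop:curv}
Let $Z$ be curvilinear of length three, with $\delta(Z)\ge3$ and $\max(\alpha(Z),\beta(Z))\ge5$. Then $\sigma_3$ is smooth at every $t\in\spn Z^\circ$. If $N-k\ge5$, the map $\widetilde Y\to\sigma_3$ is birational.
\end{prop}
\begin{proof}
By duality assume $\beta\ge5$. Lemma \ref{lem:project} reduces us to $\beta=5$, and its dual then reduces us to type $(3,5)$. In this case we show that $\pi^{-1}(t)$ is a single point, at which $d\pi$ is injective. Both claims follow.

Split $V=K_Z\oplus V'\oplus V''$ with $G_Z=K_Z\oplus V'$, and write $t=\det K_Z\wedge t'$. By Lemma \ref{lem:normal}, $V'^*=L\oplus R\oplus R$ and $t'=\mu\circ\det$. Let $V'=V_1\oplus V_2\oplus V_3$ be the dual decomposition, $F=V_2\oplus V_3$, and $u_0,u_1\in V_1$ the basis dual to $1,x$. Then
\[t'=u_0\omega_0+u_1\omega_1,\qquad\omega_i\in\La^2F.\]
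The form $\omega_0$ is nondegenerate on $F^*=R^2$, and $\omega_1(m,m')=\omega_0(xm,m')$. Each nontrivial combination of $\omega_0,\omega_1$ therefore has rank at least four.

\smallskip\noindent{\em Step 1: $t\notin J\cup T$.} We claim that the kernel of $\wedge\,t':\La^2V'\to\La^5V'$ is $\La^2V_1$. Let $u_0f_0+u_1f_1+\psi$ lie in the kernel, with $f_i\in F$ and $\psi\in\La^2F$. Then $\psi\omega_0=0$ and $f_0\omega_1=f_1\omega_0$, whence $f_0f_1\omega_0=0$. Multiplication by $\omega_0$ is injective on $\La^2F$, so $\psi=0$ and $f_0f_1=0$. If $(f_0,f_1)\ne0$, some nontrivial combination of the $\omega_i$ is divisible by a vector, which is impossible. This proves the claim.

In $\Gr(3,V')$, a general point $v\omega+w_1w_2w_3$ of $J$ is killed by the three forms $vw_i$. There $T=D$ by Lemma \ref{lem:bad}(iii), and $t_D$ is killed by $v_1v_2$ and $u_1u_2$. So the kernel has dimension at least two on $J\cup T$. Using $\rho$, we conclude that $t\notin J\cup T$.

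\smallskip\noindent{\em Step 2: the fibre is a point.} By Step 1 and Lemma \ref{lem:J}, a point of the fibre is a pair $(Z',t)$ with $Z'$ curvilinear, $\delta(Z')\ge3$ and $t\in\spn{Z'}^\circ$. Lemma \ref{lem:onto} with $b=k-1$ gives $G_{Z'}=G_Z$, and dually $K_{Z'}=K_Z$. So $Z'$ has a normal form as above, with a splitting $V'=V_1'\oplus F'$. The claim in Step 1 gives $V_1'=V_1$.

The scheme $Z$ can be read off from $t'$ and the splitting $V_1\oplus F$. Indeed $x=\omega_0^{-1}\omega_1\in\operatorname{End}(F^*)$, $R=\CC[x]$, and $V'^*$ embeds in $M=R\oplus F^*$ by $u_0^*\mapsto1$, $u_1^*\mapsto x$. Any general basis of $V_1$ may be used here: a change of basis alters $x$ by a M\"obius transformation, and the embedding by a unit on the summand $R$. The same recipe applies to $Z'$.

The space $F^*=V_1^\perp$ and the forms $\omega_i$ on it do not depend on $F$. Passing to $F'$ replaces $u_i^*$ by $u_i^*+m_i$, with $m_i\in F^*$. Since $t'\in V_1\otimes\La^2F'$, the form $t'(u_0^*+m_0,u_1^*+m_1,\cdot)$ vanishes on $F^*$. This means $m_1=xm_0$. So the two embeddings of $V'^*$ differ by an $R$-linear automorphism of $M$, and $Z'=Z$.

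\smallskip\noindent{\em Step 3: the differential.} The module $\mathcal U$ is generated by $K_Z$ and by the vectors $g_i\in V_i\otimes R$, where $g_1=(1,x)$ and $g_2,g_3$ have coordinates $(1,x,x^2)$. Let $\mathcal T=\La^{k-1}\mathcal U\wedge(V\otimes R)$, a free module of rank $n+1$. Moving the generators, we see that the image of $d\pi$ contains the image of $\mathcal T$ under $\mu:W\otimes R\to W$.

The decomposition of $V$ into five summands grades $\mathcal T$ and $W$. The piece of $\mathcal T$ having the degree of $t$ has rank six. We check that $\mu$ is injective on the other pieces. An element $w\otimes g_j$ with $j\in\{2,3\}$ maps to $(\mu(w),\mu(xw),\mu(x^2w))$, which determines $w$. The only pieces not of this form consist of the elements $\det K_Z\otimes g_1\otimes w$, with $w\in(V_j\otimes R)\wedge g_j$ and $j\in\{2,3\}$. For these, $\mu(w)=\mu(xw)=0$ forces $w$ to be constant, and then $w\wedge g_j=0$ forces $w=0$.

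In the degree of $t$, the image of $d\pi$ contains the whole $18$-dimensional space $\det K_Z\otimes V_1\otimes V_2\otimes V_3$. Indeed, $t'$ is the pencil formed by the identity and the companion matrix of $f$. Companion matrices are transversal to conjugacy classes, so it suffices to vary $f$ and to act by $\GL(V_2)\times\GL(V_3)$. Altogether $d\pi$ has rank at least $3(n-5)+18=3n+3$.
\end{proof}

\section{Identifiability in the branch of lines}\label{sec:lines}

\begin{lemma}\label{lem:pencil}
Let $P$ be admissible.
\begin{enumerate}
\item[(i)] The forms $P_1^2,P_1P_2,P_2^2$ are linearly independent.
\item[(ii)] A nontrivial relation $\xi_1P_1+\xi_2P_2=0$ with $\xi_i\in A^*$ forces $(a,c)=(2,3)$. One with coefficients in $C$ forces $(a,c)=(3,2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A quadratic relation factors as $P'P''=0$, with $P',P''$ nonzero members of the pencil. If the matrix $P'$ has rank at least three, multiplication by $P'$ is injective on $2$-forms. If it has rank two, then $P'^2\ne0$, and every $2$-form killed by $P'$ lies in $\La^2$ of the support of $P'$. So $P',P''$ span the pencil and $a=c=2$, which is impossible.

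(ii) If $\xi_1,\xi_2$ were dependent, a member of the pencil would have rank at most one. So they are independent. From $\xi_1\xi_2P_i=0$ we get $P_1=\xi_1y_1+\xi_2y_2$ and $P_2=\xi_1y_3+\xi_2y_4$, and the relation says that $y_2=y_3$. The other statement is symmetric.
\end{proof}

Write $\xi=\xi_1u_1+\xi_2u_2$ and $\eta_i=\eta(u_i)$. An element of $\mathfrak n$ sends $t$ into $T_\ell+\Pi\otimes E$ if and only if
\begin{equation}\label{eq:N}
\xi_1P_2-\xi_2P_1+\theta\zeta=0,\qquad\eta_1P_1+\eta_2P_2+\theta z=0,\qquad\theta P_1,\theta P_2\in\Pi.
\end{equation}
Let $\mathcal N$ be the space of solutions. For $(\ell,t)\in Y_1$ with $P$ admissible, Proposition \ref{prop:model} and Lemma \ref{lem:pencil}(i) give
\begin{equation}\label{eq:rank}
\operatorname{rank}d\pi_{(\ell,t)}\ge3n+5-\dim\mathcal N.
\end{equation}
If moreover $a+c\ge6$, a solution is determined by $\theta$, by Lemma \ref{lem:pencil}(ii).

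\begin{prop}\label{prop:immersion}
Let $(\ell,t)\in Y_1$, with $P$ admissible, $a+c\ge6$ and $\max(a^+,c^+)\ge4$. Then $d\pi$ is injective at $(\ell,t)$.
\end{prop}
\begin{proof}
By \eqref{eq:rank} it suffices to show that \eqref{eq:N} implies $\theta\in\spn{P_1,P_2}$. By duality assume $c^+\ge4$.

For every $v\in C_P+\CC z$ we can write $\theta v=w_1P_1+w_2P_2$ with $w_i\in C$. For $v=z$ this is the second equation. For $v\in C_P$ it follows by contracting the relations $\theta P_i\in\Pi$ with vectors of $A$.

Take $v$ general in $C_P+\CC z$, and let $\bar P$ be the pencil modulo $v$. The images of the members of $P$ of rank two sweep out a cone of dimension at most three, which $v$ avoids. So $\bar P$ is admissible, with $\bar c=c^+-1\ge3$. Lemma \ref{lem:pencil}(ii) for $\bar P$ gives $w_i=\lambda_iv$ with $\lambda_i\in\CC$. Hence $\theta-\lambda_1P_1-\lambda_2P_2=\chi v$ for some $\chi\in A^*$.

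Now $\chi vP_1\in\Pi$ vanishes modulo $v$, so it is zero by Lemma \ref{lem:pencil}(i) for $\bar P$. Thus $\chi\bar P_1=0$, and $\chi=0$.
\end{proof}

\begin{prop}\label{prop:twolines}
Let $t\in(T_\ell\cap T_{\ell'})\setminus J$ with $\ell\ne\ell'$. For the pair $(\ell,t)$, one of the following holds:
\begin{enumerate}
\item[(i)] $a=2$ and $c^+\le4$;
\item[(ii)] $c=2$ and $a^+\le4$;
\item[(iii)] $a=c=a^+=c^+=3$, and $(\ell,t)$, $(\ell',t)$ lie on a connected curve in $\pi^{-1}(t)$.
\end{enumerate}
\end{prop}
\begin{proof}
The pencil $P$ is admissible by Lemma \ref{lem:bad}. Let $\ell'$ be given by $A'\subset B'$, and by duality assume $A\ne A'$. Choose a basis adapted to both flags, and take all complements to be coordinate subspaces. Write $K=A\cap A'$, $A=K\oplus A_1$, $A'=K\oplus A_2$ and $s=\dim A_i$.

By \eqref{eq:Tl}, the monomials of $t$ are of two kinds. Those of the first kind contain the basis of $K$, and omit at most one vector from each of $A_1,A_2$. Those of the second kind omit one vector of $K$, and contain the bases of $A_1,A_2$. Counting degrees gives $s\le3$.

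\smallskip\noindent{\em Case $s=3$.} Here $t\in\det K\otimes\La^4(A_1\oplus A_2)\simeq\La^2\CC^6$. So $t$ is a sum of at most three points at mutual distance at most two, contrary to $t\notin J$.

\smallskip\noindent{\em Case $s=2$.} Every monomial of $t$ contains a vector of $A_2$. The monomials of $P_1u_1+P_2u_2$ contain exactly one vector of $E$ and one of $C$. If $A_2=\spn{u_1,w}$ with $w\in C$, then $P_2$ is divisible by $w$. If $A_2\subset C$, these monomials are of the first kind, and $a,c\le2$. Both contradict admissibility, so $A_2=E$. Then $z=0$, and these monomials are again of the first kind. Hence $a=2$ and $c^+=c\le4$.

\smallskip\noindent{\em Case $s=1$.} Let $A_1=\spn w$ and $A_2=\spn{w'}$, and let $a_0\in A^*$ be the covector dual to $w$. If $w'\in E$, say $w'=u_1$, then $P_2$ is divisible by $a_0$, which is impossible. So $c_0:=w'$ lies in $C$. Then $\zeta\in\spn{a_0}$ and
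\begin{equation}\label{eq:kron}
P_1=a_0c_1+a_1c_0,\qquad P_2=a_0c_2+a_2c_0.
\end{equation}
By admissibility the $a_i$ are independent, and so are the $c_i$. Thus $a=a^+=c=3$.

As $w'\in B'\setminus B$, the dual analysis applies to $B$ and $B'$. Since $c=3$, it ends in its last case. So $\dim(B\cap B')=k$, $c^+=3$ and $w\notin B'$. For $[v]\in\PP\spn{w,w'}$ consider the flag $A''=K+\CC v\subset B''=(B\cap B')+\CC v$. We have $\La^2A''\subset\La^2A+\La^2A'$, and likewise for $B''^\perp$. By \eqref{eq:Tl}, these flags give the required curve.
\end{proof}

\section{The singular locus of $\sigma_3(\Gr(k,\CC^N))$}\label{sec:sing}

In this section $3\le k\le N/2$ and $N\ge7$. We begin by exhibiting singular points.

\begin{lemma}\label{lem:Jsing}
One has $J\subset\Sing(\sigma_3)$.
\end{lemma}
\begin{proof}
A general point of $J$ is $t=w+p$ with $w\in\spn Q$, and a general point of $Q$ occurs in a decomposition of $w$. So $T_t\sigma_3$ contains $T_p+T_Q$, where $T_Q=\sum_{q\in Q}T_q$. By semicontinuity we may bound the dimension of this sum from below at a special $p$.

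Let $Q$ be given by $K\subset G$, and put $h=k-2$, $h'=N-k-2$. The space $T_Q$ is spanned by the monomials that omit at most one vector of $K$ and contain at most one vector outside $G$. Hence
\[\dim T_Q=6+4(h+h')+6hh'=2(n+1)+4(hh'-1).\]
If $h'\ge3$, choose a coordinate point $p$ with three vectors outside $G$. Then $T_p\cap T_Q=0$, and the sum has dimension greater than $3(n+1)$. If $h'=2$, choose $p$ containing both vectors outside $G$. Then $4k-7$ monomials of $T_p$ contain both, so the sum has dimension at least $35>34$ for $k=3$ and at least $55>50$ for $k=4$.
\end{proof}

The next lemma uses rational normal curves, like the quartics that explain the defectivity of $\Gr(4,\CC^8)$ in \cite{AOP}.

\begin{lemma}\label{lem:rnc}
Let $r\ge3$, $e=2r-2\le k$ and $N>2e$. Write $V=K\oplus(\CC^2\otimes\CC^e)\oplus V''$ with $\dim K=k-e$, and let $\Gamma\subset X$ be the curve of the subspaces $K\oplus(u\otimes\CC^e)$, for $[u]\in\PP^1$. Then $\spn\Gamma\subset\Sing(\sigma_r)$.
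\end{lemma}
\begin{proof}
A general $t\in\spn\Gamma\simeq S^e\CC^2$ is a sum of $r$ points of $\Gamma$, one of which can be taken general. So $T_t\sigma_r\supset\sum_{p\in\Gamma}T_p$. This last space is the direct sum of
\[S^e\CC^2,\quad S^{e-2}\CC^2\otimes\mathfrak{sl}_e,\quad V''\otimes S^{e-1}\CC^2\otimes\CC^{e*},\quad K^*\otimes S^{e-1}\CC^2\otimes\CC^e,\quad K^*\otimes V''\otimes S^e\CC^2.\]
With $h=\dim K$ and $h'=\dim V''$, its dimension exceeds $r(n+1)$ by
\[(r-1)hh'+e(r-2)(h+h')+(r-3)e^2+2-r,\]
which is positive because $h+h'\ge1$.
\end{proof}

\begin{lemma}\label{lem:D}
If $N-k\ge5$, then $\sigma_3$ is not normal along $D$. If $k\ge5$, it is not normal along $D^\vee$.
\end{lemma}
\begin{proof}
The tensor $t_D$ projects to a trivector with eight-dimensional support, so $t_D\notin\sigma_2$. It lies in $T_\ell$ for $A=\spn{e_1,\dots,e_{k-3},v_1,v_2}$ and $B=A+\spn{u_1,u_2}$. Its pencil is admissible with $(a,c)=(2,4)$, so $(\ell,t_D)$ is isolated in its fibre by Proposition \ref{prop:immersion}. Exchanging the $v_i$ with the $u_i$ gives a second line. Thus the fibre over $t_D$ is disconnected in $Y$, hence in $\widetilde Y$. As $\widetilde Y\to\sigma_3\setminus\sigma_2$ is projective and birational, Zariski's Main Theorem shows that $t_D$ is not a normal point. The argument for $D^\vee$ is dual.
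\end{proof}

\subsection{The non-defective cases}

\begin{teo}\label{thm:main}
Let $N-k\ge5$, and set $D^\vee=\emptyset$ for $k\le4$. Then
\[\Sing(\sigma_3)=J\cup S_{4,4}\cup D\cup D^\vee.\]
The only inclusion among the nonempty terms is $S_{4,4}\subset D$, which holds exactly when $k=3$.
\end{teo}
\begin{proof}
The loci $J$, $D$ and $D^\vee$ are singular by Lemmas \ref{lem:Jsing} and \ref{lem:D}. Three general points of $\Gr(4,\CC^8)$ are of the form $u_i\otimes\CC^4$, so Lemma \ref{lem:rnc} shows that $S_{4,4}$ is singular for $k\ge4$. For $k=3$, a general point of $S_{4,4}$ lies in a space $\CC^2\otimes\CC^2\otimes\CC^3$ by Lemma \ref{lem:normal}, hence in $D$ by Lemma \ref{lem:bad}(iii).

Conversely, let $t\in\sigma_3$ lie outside the union. Suppose first that $\pi^{-1}(t)$ contains a point $(Z,t)\in Y_0$. By Lemma \ref{lem:J}, and since $t\notin S_{4,4}$, Proposition \ref{prop:curv} applies and $t$ is smooth.

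Otherwise $\pi^{-1}(t)\subset Y_1$. Let $(\ell,t)$ be a point of it. By Lemma \ref{lem:bad}, its pencil is admissible and $\max(a^+,c^+)\ge4$. Condition (i) of Proposition \ref{prop:twolines} would give $t\in D$. Condition (ii) would give $t\in D^\vee$ if $k\ge5$, and $a^+,c^+\le3$ if $k\le4$. So both fail, which also excludes $(a,c)=(2,3)$ and $(3,2)$. By Propositions \ref{prop:twolines} and \ref{prop:immersion}, the fibre is a single point at which $d\pi$ is injective. Lemma \ref{lem:crit} shows that $t$ is smooth.

It remains to exclude further inclusions. Note that $D\cup D^\vee\subset T$, and that membership in $J$ or $T$ can be tested in a sub-Grassmannian, by means of $\rho$.
\begin{itemize}
\item General points of $J$ and $D$ have support of dimension at least $k+5$. So they lie in neither $S_{4,4}$ nor $D^\vee$.
\item In $\Gr(3,\CC^8)$ one has $\dim D=44$ by Proposition \ref{prop:immersion}, while $\dim J\le\dim\overline{\Sigma_2}+16=41$. So $D\not\subset J$. The statements for $D^\vee$ follow by duality.
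\item Let $t=e_1(e_2e_3+e_4e_5)+e_6e_7e_8\in\La^3\CC^8$, and let $\Phi$ be a space of covectors with $\La^2\Phi\lrcorner\,t=0$. Its restrictions to $\spn{e_1,\dots,e_5}$ and $\spn{e_6,e_7,e_8}$ have dimensions at most two and one. So $\dim\Phi<4$, and $J\not\subset T$ by \eqref{eq:Tl}.
\item In $\Gr(3,\CC^7)$ one has $\sigma_3\ne J$ by Lemma \ref{lem:Jsing}, so $S_{4,4}\not\subset J$. In $\Gr(4,\CC^8)$ one has $\dim T\le47<50$, so $S_{4,4}\not\subset T$ for $k\ge4$.\qedhere
\end{itemize}
\end{proof}

\subsection{The defective cases $\Gr(3,\CC^7)$ and $\Gr(4,\CC^8)$}

\begin{lemma}\label{lem:48a}
Let $(k,N)=(4,8)$, and let $t\in T_\ell$ have an admissible pencil with $a^+=c^+=3$. If $a+c=5$, or if the pencil has a member of rank three, then $\sigma_3$ is smooth at $t$.
\end{lemma}
\begin{proof}
If some member has rank three, only finitely many have rank two. So the pencil $\bar P$ modulo a general $v\in C$ is admissible. Normalize $z=s^{-1}v$ and $e=\zeta=0$, and scale $v$ by $s$. As $s\to0$, the point $t$ degenerates to a point with pencil $\bar P$ and $z=v$. By duality it therefore suffices to treat $(a,c)=(3,2)$, with $e=\zeta=0$.

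Put $F=E\oplus C_P$, so that $V=A\oplus F\oplus\CC z$. For a basis $y_i$ of $A$, after rescaling $z$,
\[t=y_1y_2y_3z+y_2y_3\omega_1+y_3y_1\omega_2+y_1y_2\omega_3.\]
The $\omega_i$ span a hyperplane $\Omega$ of $E\otimes C_P\subset\La^2F$. By admissibility its equation is a matrix of rank two, so the wedge pairing is nondegenerate on $\Omega$. We may take the $\omega_i$ orthonormal. By Witt's theorem, in a suitable basis of $F$ they are the skew-symmetric matrices of the three quaternion units.

Consider the flattening $\La^2V^*\to\La^2V$ of $t$. On $A^*\otimes F^*$ its kernel consists of the triples $(f_i)$ with $\omega_if_j=\omega_jf_i$. These equations give both $f_3=-\omega_1\omega_3f_1$ and $f_3=\omega_2\omega_3\omega_1\omega_2f_1=\omega_1\omega_3f_1$, so all $f_i$ vanish. Choose $\omega_i^*\in\La^2F^*$ with $\omega_i^*(\omega_j)=\delta_{ij}$. The whole kernel is then spanned by
\[\Omega^\perp\subset\La^2F^*,\qquad z^*F^*,\qquad\omega_i^*-y_i^*z^*\quad(i=1,2,3).\]
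It has dimension $10$, so the flattening has rank $18$, the maximum possible on $\sigma_3$. Hence the wedge product of any two elements of the kernel annihilates $T_t\sigma_3$. These products span the direct sum of
\[\La^4F^*,\qquad z^*\La^3F^*,\qquad A^*z^*\Omega^\perp,\qquad\spn{y_i^*z^*\omega_j^*+y_j^*z^*\omega_i^*},\]
of dimension $1+4+9+6=20$. Thus $\dim T_t\sigma_3\le50$.
\end{proof}

\begin{lemma}\label{lem:48b}
Let $Z\subset\Gr(4,\CC^8)$ be curvilinear of length three and type $(4,4)$, with $\delta(Z)\ge3$. Then $\sigma_3$ is smooth at every $t\in\spn Z^\circ$.
\end{lemma}
\begin{proof}
Take a general $v\in V^*\subset M$. By the dual of Lemma \ref{lem:project} and by Lemma \ref{lem:normal}, the inclusion $V^*/\CC v\subset M/Rv$ is $L\oplus L\oplus R\subset R^3$. Splitting $M=Rv\oplus R^3$, we get
\[V^*=\{(m_0,m)\mid m\in L\oplus L\oplus R,\ m_0\equiv g(m)\bmod\CC\}\]
for a linear map $g=(g_1,g_2,g_3)$ to $R/\CC$. Call a map to $R/\CC$ {\em trivial} if it is induced by an $R$-linear map to $R$. Trivial maps can be subtracted from $g$ by changing the splitting. The map $g$ is not trivial, since $K_Z=0$.

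We may assume that $g_1$ is not trivial. This is clear unless $g_1$ and $g_2$ are both trivial. In that case use the substitution $m_3\mapsto m_3+\gamma m_1$, which adds $g_3(\gamma\,\cdot)|_L$ to $g_1$. If this map were trivial for all $\gamma\in R$, we would have $\mu(g_3(x\gamma))=\mu(xg_3(\gamma))$. Write $\mu\circ g_3=\mu(\gamma_0\,\cdot)$. Then $g_3(\gamma)-\gamma_0\gamma$ would be killed by $\mu$ and by $\mu(x\,\cdot)$, hence would lie in $\CC$. So $g_3$ would be trivial too, a contradiction.

Subtracting a trivial map, we arrange $g_1(1)=0$ and $g_1(x)=\lambda x^2$ with $\lambda\ne0$. Rescaling the last two summands of $M$ sends $g_2$ and $g_3$ to zero. Thus $t$ degenerates to the restriction of $\mu\circ\det$ to
\[A^*\oplus L\oplus R\subset R^2\oplus R\oplus R,\qquad A^*=\spn{(1,0),(0,1),(\lambda x^2,x)},\]
where a unit has been absorbed in the last summand. The determinant identifies $\La^2A^*$ with $R$. So the limit lies in $\La^2A\otimes L^*\otimes R^*\subset T_\ell$, with $E=L^*$, and its pencil is the multiplication of $L$ on $R$. This pencil is admissible and has an invertible member, so Lemma \ref{lem:48a} applies.
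\end{proof}

\begin{teo}\label{thm:defective}
One has $\Sing(\sigma_3(\Gr(3,\CC^7)))=J$ and $\Sing(\sigma_3(\Gr(4,\CC^8)))=J\cup S_{3,4}\cup S_{4,3}$. The latter union is irredundant.
\end{teo}
\begin{proof}
Let $(k,N)=(3,7)$ and $t\in\sigma_3\setminus J$. If $t\in\spn Z$, then $\beta(Z)=4$, because $\La^3\CC^6\subset\sigma_2$. Lemma \ref{lem:normal} then gives $t\in T$. So in all cases $t$ lies in some $T_\ell$, with an admissible $2\times3$ pencil, and we can remove $e,z,\zeta$. Up to $\GL(C)$, such a pencil is a hyperplane of $A^*\otimes E$ whose equation has rank two. Hence $\sigma_3\setminus J$ is a single orbit, and it is smooth. Lemma \ref{lem:Jsing} completes this case.

Now let $(k,N)=(4,8)$. By the above, a general point of $S_{3,4}$ is $t=w\wedge t'$, with $t'\in V_1\otimes V_2\otimes V_3\subset\La^3V'$. Here $V_1\simeq V_2\simeq\CC^2$, $V_3=(S^2\CC^2)^*$, and $t'$ is the identity of $S^2\CC^2$. Any three distinct points $[u_i]\in\PP^1$ give $t'=\sum u_i\otimes u_i\otimes y_i$, where $(y_i)$ is dual to $(u_i^2)$. So a general $u\otimes u\otimes y$ occurs in a decomposition, and $T_t\sigma_3$ contains all the spaces $V'\wedge(u\otimes u\otimes y)$. They span
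\[(\La^2V_1\otimes V_2\otimes V_3)\oplus(V_1\otimes\La^2V_2\otimes V_3)\oplus(S^2\CC^2\otimes\La^2V_3),\]
of dimension $21$. The variety $w\wedge\sigma_3(\Gr(3,V'))$ supplies $34$ more dimensions, and $55>50$. Thus $S_{3,4}$ is singular, and so is $S_{4,3}$ by duality. Neither lies in $J$, by the first case. The other inclusions are excluded by the dimension of the support and its dual.

Let $t\in\sigma_3$ lie outside the three loci. If $\pi^{-1}(t)$ meets $Y_0$, Lemmas \ref{lem:J} and \ref{lem:48b} show that $t$ is smooth. Otherwise each point of the fibre has an admissible pencil with $a^+=c^+=3$. By Lemma \ref{lem:48a} we may assume that, at each of them, $a=c=3$ and all members are singular matrices. Proposition \ref{prop:twolines} then shows that the fibre is connected. By Kronecker's classification, each pencil is the sum of a $1\times2$ and a $2\times1$ block, so it has the form \eqref{eq:kron}.

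For that pencil $P_iP_j=-a_0c_0(a_ic_j+a_jc_i)$. Write a solution of \eqref{eq:N} as $\theta=\lambda a_0c_0+a_0c'+a'c_0+\theta'$, where $a'$, $c'$ and $\theta'$ involve only the indices $1,2$. Then
\[\theta P_i=\theta'a_0c_i+\theta'a_ic_0-a_0c_0(a_ic'+a'c_i).\]
This lies in $\Pi$ for $i=1,2$ only if $\theta'=0$ and both matrices $a_ic'+a'c_i$ are symmetric. The latter condition says that $a'$ and $c'$ have the same coordinates. So $\theta\in\spn{a_0c_0,P_1,P_2}$ and $\dim\mathcal N\le3$. By \eqref{eq:rank}, $d\pi$ has rank at least $50$ along the fibre, and Lemma \ref{lem:crit} shows that $t$ is smooth.
\end{proof}

\section{Smooth points of $\sigma_r(\Gr(k,\CC^N))$}\label{sec:higher}

\begin{teo}\label{thm:higher}
Let $Z\subset X$ be curvilinear of length $r\ge2$, with $\delta(Z)\ge2r-1$. Then $\sigma_r$ is smooth at every $t\in\spn Z^\circ$. If $2r-1\le k\le N/2$ and $N\ge7$, some sum of $r$ points at mutual distance $2r-2$ is a singular point of $\sigma_r$.
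\end{teo}

Set $d=2r-1$. We regard elements of $\La^bV^*$ as sections of the bundle on $X$ with fibres $\La^bH_p^*$. For $p\in Z$, let $Z_p$ be the component of $Z$ at $p$, and $m_p$ its length.

\begin{lemma}\label{lem:zero}
If $k=d=\delta(Z)$, the zero scheme of $I_r(Z)$ is $Z$.
\end{lemma}
\begin{proof}
We first show that $I_m(Z_p)$ has zero scheme $Z_p$, where $m=m_p$. This is clear for $m=1$, so let $m\ge2$. By rescaling a standard chart centred at $p$, we degenerate $Z_p$ to the subscheme $mp$ of the curve $\Gamma=\{u\otimes\CC^d\}$, for a subspace $\CC^2\otimes\CC^d\subset V$. By Lemma \ref{lem:onto}, $\dim I_m$ is constant in this family. By semicontinuity it suffices to treat the limit.

The curve $\Gamma$ is the zero scheme of the covectors vanishing on $\CC^2\otimes\CC^d$ and of the $2$-forms in $\La^2\CC^{2*}\otimes S^2\CC^{d*}$. Indeed, the latter require $vw'=v'w$ in $S^2\CC^d$ for all $(v,w),(v',w')\in H_q$. By unique factorization this forces $q\in\Gamma$, and in a chart of graphs the equations are linear. The multiples of degree $m$ of these forms have the same zero scheme, and $\La^mH_p^\perp$ cuts $mp$ on $\Gamma$. This proves the claim.

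Now, for each $p\in Z$,
\[I_r(Z)\supset I_{m_p}(Z_p)\wedge\bigwedge_{p'\ne p}\La^{m_{p'}}H_{p'}^\perp.\]
For $q$ near $p$, each $H_{p'}^\perp$ maps onto $H_q^*$. So near $p$ the zero scheme is $Z_p$.

For $q\notin Z$, let $p$ be a point of $Z$ closest to $q$. Some element of $I_{m_p}(Z_p)$ is nonzero on $H_q$. By the triangle inequality each other $p'$ is at distance at least $r$ from $q$, so $H_{p'}^\perp$ restricts to a subspace of $H_q^*$ of dimension at least $r$. A nonzero form of degree less than $r$ is not killed by such a subspace. Multiplying by one covector at a time, we obtain an element of $I_r(Z)$ that is nonzero at $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The last statement is \cite{GS} for $r=2$ and Lemma \ref{lem:rnc} for $r\ge3$.

For the first, the dual of Lemma \ref{lem:project} lets us assume $\alpha(Z)=d$. Put $K=K_Z$. Then $H_p\cap H_q=K$ for distinct $p,q\in Z$, and nonzero tangent vectors of $Z$ have kernel $K$. Near $Z$ the scheme $\Hilb^rX$ is smooth, and reduced schemes are dense in it. By Lemma \ref{lem:onto} the spans form a vector bundle of rank $r$ there, whose total space maps to $\sigma_r$. It suffices to prove the following.
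\begin{enumerate}
\item[(a)] This map is an immersion at $(Z,t)$.
\item[(b)] If $t_\nu\to t$, where $t_\nu\in\spn{Z_\nu}$ and $Z_\nu$ consists of $r$ general points, then $Z_\nu\to Z$.
\end{enumerate}
Indeed, a small neighbourhood of $(Z,t)$ then maps onto a submanifold containing all general points of $\sigma_r$ near $t$, hence all points of $\sigma_r$ near $t$.

\smallskip\noindent{\em Proof of (a).} Let $2Z$ be defined by $\mathcal I_Z^2$. A vector in the kernel of the differential gives $\tau\in\Hom(\mathcal I_Z/\mathcal I_Z^2,\mathcal O_Z)$ with $\varphi(\tau(h))=0$ for all $h\in H^0(\mathcal I_Z(1))$. If $W^*\to H^0(\mathcal O_{2Z}(1))$ is onto, then $\varphi$ vanishes on the image of $\tau$. So $\tau=0$, and the vector is zero. We prove this surjectivity.

Fix $p\in Z$ and $m=m_p$. Choose bases $e_i$ of $H_p^*$ and $f_l$ of $H_p^\perp$, with $e_1,\dots,e_d$ vanishing on $K$. They identify a chart at $p$ with the $k\times(N-k)$ matrices. If $m\ge2$, we arrange that the tangent vector of $Z$ is the identity $\mathbf 1$ of the first $d\times d$ block.

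Given $j\le2m-1$ rows and $j$ columns, wedge the corresponding $f_l$ with lifts $\psi_i\in V^*$ of the $e_i$ of the remaining rows. At least $d-j\ge2(r-m)$ of those $e_i$ vanish on $K$. So for each other point $q\in Z$ we can take $2m_q$ of the $\psi_i$ in $H_q^\perp$. The resulting section vanishes on $2Z_q$ for all $q\ne p$, and its initial form at $p$ is the chosen minor, up to sign.

Write the matrix as $x\mathbf 1+y$, with $y$ traceless on the block. The initial ideal of $Z_p$ is $(y,x^m)$, so it suffices to show that these minors span the polynomials modulo $(y,x^m)^2$. That quotient is spanned by $x^j$ for $j\le2m-1$ and by $x^{j-1}y_{il}$ for $1\le j\le m$. Modulo $(y)^2$, the principal minor of the block on a set $I$ of size $j$ is $x^j+x^{j-1}\sum_{i\in I}y_{ii}$. Averages of these give $x^j$, and differences give the diagonal terms. Bordering a principal $(j-1)$-minor by row $i$ and column $l$ gives the other terms $x^{j-1}y_{il}$. There is room for both operations, because $m\le d-1$.

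\smallskip\noindent{\em Proof of (b).} First let $k=d$. By Lemma \ref{lem:onto}, the flattening $\La^rV^*\to\La^{r-1}V$ of $t$ has kernel $I_r(Z)$, of codimension $r\binom dr$. The kernel for $t_\nu$ contains $I_r(Z_\nu)$, whose codimension is at most that number. So $I_r(Z_\nu)\to I_r(Z)$. Every limit point of $(Z_\nu)$ in the Hilbert scheme therefore lies in the zero scheme of $I_r(Z)$. By Lemma \ref{lem:zero} it equals $Z$.

In general split $V=K\oplus V'$ and use the projection $\rho$ onto $X'=\Gr(d,V')$. By the case just treated, $Z'_\nu=\rho(Z_\nu)$ tends to $Z$. The functionals $\varphi_\nu$ defining $\rho(t_\nu)$ then tend to $\varphi$. The domain of $\rho$ in $X$ is the vector bundle over $X'$ with fibres $\Hom(K,V/H_p)$, and $Z_\nu$ is the graph of a section $w_\nu$ over $Z_\nu'$.

Let $\mathbf p$ denote the tautological section of $\La^dV'\otimes\mathcal O_{X'}(1)$. The component of $t_\nu$ in $\La^{k-d-1}K\otimes\La^{d+1}V'$ is $\varphi_\nu(w_\nu\wedge\mathbf p)$, and it tends to zero. On $Z$, the map $\mathcal Q\to\La^{d+1}V'$, $w\mapsto\varphi(w\wedge\mathbf p)$, is injective. Indeed $\La^{N-k-1}V\to\La^{N-k-1}\mathcal Q$ is onto by the dual of Lemma \ref{lem:onto}, and $\varphi$ pairs $\La^{N-k-1}\mathcal Q$ perfectly with $\mathcal Q$. By continuity $w_\nu\to0$, and so $Z_\nu\to Z$.
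\end{proof}

\end{document}
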